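# Geometric discord for all multiqubit X states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu *et al.* [arXiv:2104.12344] defined a geometric discord for $N$ qubits through conditional local measurements and evaluated it on a three-parameter family. We determine it for every $N$-qubit X state. This family has $2^{N+1}-1$ parameters and contains theirs, as well as all GHZ-diagonal states. The proof rests on a sharp inequality which shows that conditioning on earlier outcomes gives no advantage for X states. The resulting formula contains one known norm of the anti-diagonal entries. It is explicit on large subfamilies, and we prove that its evaluation is NP-hard in general. We also show that an eigenvalue formula proposed for arbitrary states is incorrect. Finally, we give necessary and sufficient conditions for sudden change and freezing of the geometric discord of X states under local phase noise.

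## I. Introduction

A separable state can be disturbed by every local measurement, so entanglement does not exhaust the nonclassical correlations of a composite system. Quantum discord [1,2] quantifies this wider class of correlations. Its definition involves an optimization over measurements, and exact values are rare.

Dakić, Vedral and Brukner [3] introduced the geometric discord, the squared Hilbert–Schmidt distance to the zero-discord states, and computed it for two qubits. Luo and Fu [4] expressed it as the least disturbance caused by a measurement. Piani [5] observed that it can grow under operations on the unmeasured party, and Chang and Luo [6] addressed this by replacing $\rho$ with $\sqrt\rho$.

Radhakrishnan, Laurière and Byrnes [7] extended discord to $N$ parties. In their definition $N-1$ parties are measured in turn, and each basis may depend on all earlier outcomes. This entropic discord was studied in [8] for the states

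$$\rho=\frac1{2^N}\Big(I+\sum_{l=1}^3c_l\,\sigma_l^{\otimes N}\Big),\tag{1}$$

and in [9] for the same states with a uniform longitudinal field and for GHZ states with white noise. Zhu, Hu, Li, Wang and Fei [10] defined the corresponding geometric discord. For the states (1) they obtained

$$D_G^{(N)}(\rho)=\frac1{2^N}\big(c_1^2+c_2^2+c_3^2-\max_l c_l^2\big),\tag{2}$$

and they found a sudden change when one qubit is dephased.

Hassan and Joag [11] then gave a variational expression for $D_G^{(N)}$ and stated an eigenvalue formula for all $N$-qubit states. As we show below, that formula already fails for three qubits, where it can exceed the true value by an arbitrarily large factor. Three-qubit X states have been treated across a bipartite cut [12] and within a special subclass [13]. To our knowledge, the minimization over conditional measurements has not been solved for general X states for any $N\ge3$.

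In this article we solve it for every $N$. A Hermitian *X operator* has the form

$$H=\sum_{x\in\{0,1\}^N}\big(a_x|x\rangle\langle x|+b_x|x\rangle\langle\bar x|\big),\qquad a_x\in\mathbb R,\quad b_{\bar x}=b_x^*,\tag{3}$$

where $\bar x$ is the bitwise complement of $x$. An *X state* is a density operator of this form. It is GHZ-diagonal when $a_x=a_{\bar x}$ and all $b_x$ are real.

A conditional measurement depends on $2^N-2$ angles. We prove that for X states one of two unconditional measurements is always optimal: either every axis is the $z$ axis, or every axis lies in the $xy$ plane. This does not follow from symmetry alone. The analogous statement for the entropic discord is false even for two-qubit X states [14].

Section II proves the formula, evaluates it and compares it with earlier work. Section III applies it to local noise, and Section IV concludes.

## II. Geometric discord for multi-qubit X states

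Put $n=N-1$. The qubits $A_1,\dots,A_n$ are measured in this order, with outcomes $j=(j_1,\dots,j_n)\in\{\pm1\}^n$. Qubit $A_k$ is measured along a unit vector $\vec e_k=\vec e_k(j_1,\dots,j_{k-1})$. The projectors and the measurement map are

$$\Pi_j=\bigotimes_{k=1}^n\frac{I+j_k\,\vec e_k\cdot\vec\sigma}{2},\qquad \Pi(H)=\sum_j(\Pi_j\otimes I)H(\Pi_j\otimes I).$$

As in [10,11], the zero-discord set $\Omega$ consists of the states fixed by some such $\Pi$. Each $\Pi$ is an orthogonal projection for the Hilbert–Schmidt inner product and maps states to states. The state fixed by $\Pi$ that is nearest to $\rho$ is therefore $\Pi(\rho)$, and so [4,11]

$$D_G^{(N)}(\rho):=\min_{\chi\in\Omega}\|\rho-\chi\|^2=\min_\Pi\|\rho-\Pi(\rho)\|^2.\tag{4}$$

The multipartite analogue of the Chang–Luo measure is

$$D_H^{(N)}(\rho):=\min_\Pi\|\sqrt\rho-\Pi(\sqrt\rho)\|^2.\tag{5}$$

An X state is a direct sum of $2\times2$ blocks on the pairs $\{x,\bar x\}$, so $\sqrt\rho$ is an X operator too. We treat (4) and (5) together by minimizing

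$$\|H-\Pi(H)\|^2=\|H\|^2-\|\Pi(H)\|^2$$

for an arbitrary $H$ of the form (3).

For $S\subseteq\{1,\dots,N\}$, let $Z_S$ be the product of $\sigma_3$ over the qubits in $S$. Let $\sigma(\phi)=\cos\phi\,\sigma_1+\sin\phi\,\sigma_2$. The longitudinal and transverse correlations of $H$ are

$$h_S={\rm Tr}(HZ_S),\qquad T(\phi_1,\dots,\phi_N)={\rm Tr}\Big[H\bigotimes_{k=1}^N\sigma(\phi_k)\Big]=\sum_xb_x\,e^{i\sum_k(-1)^{x_k}\phi_k}.\tag{6}$$

The answer will depend on three numbers:

$$\begin{aligned}
V&=\sum_{S\ne\emptyset,\{N\}}h_S^2=2^N\sum_xa_x^2-h_\emptyset^2-h_{\{N\}}^2,\\
W&=2^N\sum_x|b_x|^2,\\
M&=\max_{\phi_1,\dots,\phi_N}|T(\phi_1,\dots,\phi_N)|.
\end{aligned}\tag{7}$$

The number $M$ is the norm $\|b\|_{\mathsf X_N}$ that Ha, Han and Kye [15] use in the separability problem for X states. In this notation

$$2^N\|H\|^2=h_\emptyset^2+h_{\{N\}}^2+V+W.\tag{8}$$

We first compute $\|\Pi(H)\|^2$. For each outcome string $j$ write

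$$j_k\vec e_k=\Big(\sqrt{1-z_k^2}\cos\phi_k,\ \sqrt{1-z_k^2}\sin\phi_k,\ z_k\Big).$$

If $d_k$ denotes the third component of $\vec e_k$, then

$$z_k=j_k\,d_k(j_1,\dots,j_{k-1}),\qquad |d_k|\le1.\tag{9}$$

Put $z_S=\prod_{k\in S}z_k$ and define

$$f(z)=\sum_{S\subseteq\{1,\dots,n\}}h_S\,z_S,\qquad g(z)=\sum_{S\subseteq\{1,\dots,n\}}h_{S\cup\{N\}}\,z_S.$$

The diagonal part of $H$ is $2^{-N}\sum_Sh_SZ_S$. The anti-diagonal part is a combination of $N$-fold tensor products of $\sigma_1$ and $\sigma_2$. Hence $\Pi(H)=\sum_j\Pi_j\otimes H_j$, where

$$H_j=\frac1{2^N}\Big[f(z)\,I+g(z)\,\sigma_3+(T_1\sigma_1+T_2\sigma_2)\prod_{k=1}^n\sqrt{1-z_k^2}\Big],$$

with $T_1=T(\phi_1,\dots,\phi_n,0)$ and $T_2=T(\phi_1,\dots,\phi_n,\pi/2)$.

Let $\mathbb E$ denote the *uniform* average over $j\in\{\pm1\}^n$. Since $\|\Pi(H)\|^2=\sum_j\|H_j\|^2$, we get

$$2^N\|\Pi(H)\|^2=\mathbb Ef^2+\mathbb Eg^2+\mathbb E\Big[(T_1^2+T_2^2)\prod_{k=1}^n(1-z_k^2)\Big].\tag{10}$$

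Moreover $T=T_1\cos\phi_N+T_2\sin\phi_N$, so $T_1^2+T_2^2=\max_{\phi_N}T^2\le M^2$. Therefore

$$2^N\|\Pi(H)\|^2\le\mathbb Ef^2+\mathbb Eg^2+qM^2,\qquad q:=\mathbb E\prod_{k=1}^n(1-z_k^2)\in[0,1].\tag{11}$$

We shall show that the measurement retains at most the complementary fraction $1-q$ of $V$.

For $N=2$ this is immediate. Here $q=1-d_1^2$ and $\mathbb Ef^2+\mathbb Eg^2=h_\emptyset^2+h_{\{2\}}^2+d_1^2V$.

For $N=3$ conditioning begins to matter. Write $f=f_0+f_1z_1+f_2z_2+f_{12}z_1z_2$, $d=d_1$ and $d_\pm=d_2(\pm1)$. Then

$$\mathbb Ef^2-f_0^2=d^2f_1^2+\tfrac12d_+^2(f_2+df_{12})^2+\tfrac12d_-^2(f_2-df_{12})^2.\tag{12}$$

This contains the interference term $d(d_+^2-d_-^2)f_2f_{12}$, which is absent both for the states (1) and for unconditional measurements. In the extreme case $d_+=1$, $d_-=0$, the second qubit is measured along $z$ in one branch and in the $xy$ plane in the other. Then $1-q=(1+d^2)/2$, and the Cauchy–Schwarz inequality bounds (12) by $(1-q)(f_1^2+f_2^2+f_{12}^2)$. Equality holds for $f=z_2(1+dz_1)$. So interference can reach the proposed bound. The following lemma shows that it never exceeds it, for any number of qubits.

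**Lemma 1.** *Let $z_1,\dots,z_n$ have the form (9), and let $q=\mathbb E\prod_k(1-z_k^2)$. Every real multi-affine polynomial $f=\sum_Sf_Sz_S$ satisfies*

$$\mathbb Ef^2\le f_\emptyset^2+(1-q)\sum_{S\neq\emptyset}f_S^2.\tag{13}$$

**[Proof]** For multi-affine polynomials put $\langle u,v\rangle=\sum_Su_Sv_S$, $|u|^2=\langle u,u\rangle$ and $u^\circ=u-u_\emptyset$. Inequality (13) says that

$$R:=|f|^2-\mathbb Ef^2-q|f^\circ|^2\ge0.$$

We use induction on $n$. For $n=0$ the polynomial is constant and $R=0$.

For $n\ge1$ write $f=u+z_1v$, where $u$ and $v$ depend only on $z_2,\dots,z_n$. Then

$$|f|^2=|u|^2+|v|^2,\qquad |f^\circ|^2=|u^\circ|^2+|v|^2.$$

Put $d=d_1$. Once $j_1=\pm1$ is fixed, $f$ becomes $u\pm dv$, and $z_2,\dots,z_n$ again have the form (9). Let $q_\pm\in[0,1]$ be the average of $\prod_{k\ge2}(1-z_k^2)$ in the branch $j_1=\pm1$. Write $q_\pm=\mu\pm\delta$, so that

$$q=(1-d^2)\mu,\qquad |\delta|\le\min\{\mu,1-\mu\}.\tag{14}$$

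Applying the induction hypothesis in both branches gives

$$\begin{aligned}
\mathbb Ef^2&\le\frac12\sum_\pm\Big(|u\pm dv|^2-q_\pm|u^\circ\pm dv^\circ|^2\Big)\\
&=|u|^2+d^2|v|^2-\mu\big(|u^\circ|^2+d^2|v^\circ|^2\big)-2\delta d\,\langle u^\circ,v^\circ\rangle.
\end{aligned}$$

Substituting this into the definition of $R$, we find

$$R\ge\mu d^2|u^\circ|^2+\mu d^2|v^\circ|^2+(1-\mu)(1-d^2)|v|^2+2\delta d\,\langle u^\circ,v^\circ\rangle.$$

By (14), both $\mu$ and $1-\mu$ are at least $|\delta|$. Also $|v|\ge|v^\circ|$. Hence

$$R\ge|\delta|\big(d^2|u^\circ|^2+|v^\circ|^2\big)+2\delta d\,\langle u^\circ,v^\circ\rangle=|\delta|\,\big|d\,u^\circ+{\rm sgn}(\delta)\,v^\circ\big|^2\ge0.\qquad\Box$$

Lemma 1 is a strong data-processing inequality for uniform bits read through binary symmetric channels. For constant $d_k=d$ it is elementary, and the factor $1-(1-d^2)^n$ has the form of the bound of Polyanskiy and Wu [16] for a fixed memoryless channel with feedback. Here the noise levels themselves depend on earlier outputs, and the bound involves only the average $q$.

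We can now state the main result.

**Theorem 1.** *For every $N\ge2$ and every Hermitian X operator $H$,*

$$\min_\Pi\|H-\Pi(H)\|^2=\frac1{2^N}\Big(V+W-\max\{V,M^2\}\Big).\tag{15}$$

*For every X state $\rho$, this equals $D_G^{(N)}(\rho)$ when $H=\rho$ and $D_H^{(N)}(\rho)$ when $H=\sqrt\rho$.*

*If $V\ge M^2$, it is optimal to measure $\sigma_3$ on $A_1,\dots,A_{N-1}$. If $V\le M^2$, it is optimal to measure $\sigma(\phi_k^*)$ on each $A_k$, $k<N$, where $\phi^*$ maximizes $|T|$.*

**[Proof]** The constant terms of $f$ and $g$ are $h_\emptyset$ and $h_{\{N\}}$, and the squares of their other coefficients add up to $V$. By (11) and Lemma 1, every conditional measurement satisfies

$$2^N\|\Pi(H)\|^2-h_\emptyset^2-h_{\{N\}}^2\le(1-q)V+qM^2\le\max\{V,M^2\}.\tag{16}$$

If every $\vec e_k=(0,0,1)$, then $z=j$. The monomials $z_S$ are orthonormal under $\mathbb E$, and the last term of (10) vanishes. The left side of (16) is then $V$.

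If $\vec e_k=(\cos\phi_k^*,\sin\phi_k^*,0)$, then $z=0$. An outcome $j_k=-1$ shifts $\phi_k$ by $\pi$, which only changes the sign of $T$. So $T_1^2+T_2^2=M^2$ for every $j$, and the left side of (16) is $M^2$.

The bound (16) is therefore attained, and (15) follows from (8). $\Box$

In particular, the value depends on which qubit is left unmeasured, but not on the order in which the others are measured.

It remains to evaluate $M$. Pair $x$ with $\bar x$ in (6), put $\zeta_k=e^{-2i\phi_k}$ and maximize over $\phi_N$. This gives

$$M=2\max_{|\zeta_1|=\dots=|\zeta_n|=1}|p(\zeta)|,\qquad p(\zeta)=\sum_{y\in\{0,1\}^n}b_{y0}\,\zeta_1^{y_1}\cdots\zeta_n^{y_n}.\tag{17}$$

We list four cases. In each of them the diagonal of $\rho$ is restricted only by the requirement that $\rho$ be a state.

*(a) The states (1) with additional diagonal terms.* Here $T=c_1\prod_k\cos\phi_k+c_2\prod_k\sin\phi_k$. Since $|\cos\phi_1\cos\phi_2|+|\sin\phi_1\sin\phi_2|\le1$, we have $M=\max\{|c_1|,|c_2|\}$. Also $W=c_1^2+c_2^2$. For the states (1) themselves $V=c_3^2$, and (15) reduces to (2). Adding the field term $2^{-N}s\sum_kZ_{\{k\}}$ of [9] changes $V$ to $c_3^2+(N-1)s^2$.

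*(b) Aligned phases.* Suppose that some choice of angles makes every term of the sum in (6) nonnegative, as happens when all $b_x\ge0$. Then $M=\sum_x|b_x|$, and

$$D_G^{(N)}(\rho)=\sum_x|b_x|^2-\frac1{2^N}\max\Big\{0,\ \Big(\sum_x|b_x|\Big)^2-V\Big\}.\tag{18}$$

The states with all $b_x\ge0$ already form a family with $3\cdot2^{N-1}-1$ parameters.

Equation (18) also holds for arbitrary phases if at most three pairs $\{x,\bar x\}$ have $b_x\neq0$. Indeed, three distinct vertices of a cube are never collinear. The sign vectors $((-1)^{x_k})_k$ of the representatives with $x_N=0$ are thus linearly independent, and their phases can be cancelled simultaneously. For $N=2$ this covers every X state and agrees with [3].

*(c) Three qubits.* Equation (17) becomes

$$M=2\max_\theta\big(|b_{000}+b_{100}e^{i\theta}|+|b_{010}+b_{110}e^{i\theta}|\big).$$

This maximum is known from the separability literature [17,18]. We recall its value for real entries, which covers all GHZ-diagonal states. Let $m_1,\dots,m_4$ be the moduli of the four entries in the order written, and let $m$ be the smallest. If the product of the entries is nonnegative, $\theta=0$ or $\theta=\pi$ gives $M=2\sum_lm_l$. If it is negative, then

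$$M=\begin{cases}2\big(\sum_lm_l-2m\big),&\text{if }\ 2/m\ge\sum_l1/m_l,\\[6pt]
2\sqrt{\dfrac{(m_1m_2+m_3m_4)(m_1m_3+m_2m_4)(m_1m_4+m_2m_3)}{m_1m_2m_3m_4}},&\text{otherwise.}\end{cases}$$

To see this, maximize the concave function

$$\sqrt{m_1^2+m_2^2+2m_1m_2w}+\sqrt{m_3^2+m_4^2-2m_3m_4w},\qquad -1\le w\le1.$$

The first case is a maximum at an endpoint, and the second is an interior stationary point.

*(d) Permutation symmetry.* If $b_x$ depends only on the Hamming weight of $x$, then $T$ is a symmetric multilinear form in the unit vectors $(\cos\phi_k,\sin\phi_k)$. By Banach's theorem [19], a symmetric multilinear form on a Euclidean space attains its norm with all arguments equal. Hence $M=\max_\phi|T(\phi,\dots,\phi)|$, a maximum over one angle for every $N$.

The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, no efficient exact evaluation covers all X states. Lim and Joynt [20] proved NP-hardness for the geometric global discord, which is defined by unconditional measurements. Theorem 1 allows us to treat conditional measurements, and to stay within the GHZ-diagonal states.

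**Theorem 2.** *Consider GHZ-diagonal states with all $a_x=2^{-N}$, specified by the list of their nonzero entries $b_x$, which are rational. Given such a state and a rational number $r$, it is NP-hard to decide whether $D_G^{(N)}(\rho)\le r$.*

**[Proof]** We reduce from graph 3-colorability, which is NP-complete [21]. Take a graph with $E\ge1$ edges, and let $L$ be the total number of its vertices and edges. Attach a complex variable to each vertex and each edge. Define a real symmetric $L\times L$ matrix $Q$ by

$$\xi^\dagger Q\xi=\sum_{\text{edges }e=\{u,v\}}|\xi_u+\xi_v+\xi_e|^2.$$

Call $\xi$ unimodular if all its entries have modulus one. Three numbers of modulus one sum to zero exactly when they form an equilateral triangle. Suppose a unimodular $\xi$ has $\xi^\dagger Q\xi=0$. Up to one phase on each connected component, its vertex entries are then cube roots of unity that differ along every edge. This is a 3-coloring. Conversely, a 3-coloring by cube roots of unity gives such a $\xi$, if each edge receives the remaining root.

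The matrix $Q$ is positive semidefinite with trace $3E$. So $K=I-Q/(3E)$ satisfies $0\le K\le I$. By the Cauchy–Schwarz inequality for $K$,

$$\max_{\xi,\xi'}|\xi^{\mathsf T}K\xi'|=\max_\xi\xi^\dagger K\xi=L-\frac1{3E}\min_\xi\xi^\dagger Q\xi,$$

where all vectors are unimodular.

Set $N=2L+1$, and define the entries $b_x$ through (17) by $p(\xi,\xi')=2^{-N}\xi^{\mathsf T}K\xi'$. They are real, at most $2L^2$ of them are nonzero, and $|b_x|\le2^{-N}$. Together with $a_x=2^{-N}$ they define a GHZ-diagonal state with $V=0$.

For this state $M\le2^{1-N}L$, with equality exactly when the graph is 3-colorable. By Theorem 1, 3-colorability is therefore equivalent to

$$D_G^{(N)}(\rho)\le2^{-N}\big(W-4^{1-N}L^2\big).$$

The list of entries and this threshold can be computed in polynomial time. $\Box$

We now compare Theorem 1 with the three-qubit formula in Theorem 2 of [11]. That formula takes $\vec e_1$ to be a leading eigenvector of

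$$G=\vec s^{\,(1)}(\vec s^{\,(1)})^{\mathsf T}+T^{(13)}(T^{(13)})^{\mathsf T},$$

where $\vec s^{\,(1)}$ is the Bloch vector of $A_1$ and $T^{(13)}$ is the correlation matrix of $A_1A_3$. It then optimizes the second measurement. The value of the second step also depends on $\vec e_1$, so this procedure gives only an upper bound. Consider the X state

$$\rho=\tfrac18\big(I+\alpha\,\sigma_3\otimes I\otimes I+\beta\,\sigma_1^{\otimes3}\big),\qquad0<\alpha<\beta,\quad\alpha^2+\beta^2\le1.$$

Here $G={\rm diag}(0,0,\alpha^2)$ forces $\vec e_1$ along the $z$ axis, and the formula of [11] gives $\beta^2/8$. Theorem 1, with $V=\alpha^2$ and $W=M^2=\beta^2$, gives $\alpha^2/8$. One can check directly that $\chi=(I+\beta\sigma_1^{\otimes3})/8\in\Omega$ lies at this squared distance from $\rho$. The ratio of the two values is unbounded as $\alpha\to0$.

Outside the X states, conditioning can help. The state

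$$\rho=\tfrac18\big[I+\alpha\,(I\otimes\sigma_3+\sigma_1\otimes\sigma_1)\otimes\sigma_3\big],\qquad0<\alpha\le1/\sqrt2,$$

is unchanged by measuring $\sigma_1$ on $A_1$ and then $(\sigma_3+j_1\sigma_1)/\sqrt2$ on $A_2$. So $D_G^{(3)}(\rho)=0$. An unconditional measurement instead gives $\|\rho-\Pi(\rho)\|^2=\alpha^2(2-e_{2z}^2-e_{1x}^2e_{2x}^2)/8\ge\alpha^2/8$.

Theorem 1 still gives an estimate for an arbitrary state $\rho$. Let $\rho_X$ be the X state obtained by deleting all entries off the diagonal and anti-diagonal. The triangle inequality for the distance to $\Omega$ yields

$$\Big|\sqrt{D_G^{(N)}(\rho)}-\sqrt{D_G^{(N)}(\rho_X)}\Big|\le\|\rho-\rho_X\|.$$

## III. Geometric discord under local noise

Sudden changes of discord under decoherence were found in [22], and freezing of the two-qubit geometric discord was described in [23]. Theorem 1 decides when each effect occurs for X states under phase noise.

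Let qubit $k$ undergo the channel with Kraus operators ${\rm diag}(1,\gamma_k)$ and ${\rm diag}(0,\sqrt{1-\gamma_k^2})$, where $\gamma_k=e^{-\tau_kt/2}$ and $\tau_k\ge0$. Assume $\tau=\sum_k\tau_k>0$. The single-qubit noise of [10] is the case $\tau_2=\dots=\tau_N=0$.

The channel fixes every $a_x$ and multiplies every $b_x$ by $e^{-\tau t/2}$. With $V$, $W$ and $M$ computed from the initial state, Theorem 1 gives

$$D_G^{(N)}(t)=\frac1{2^N}\Big(V+e^{-\tau t}W-\max\{V,e^{-\tau t}M^2\}\Big).\tag{19}$$

By a sudden change we mean a jump in the derivative of this function at some $t>0$.

**Theorem 3.** *Let $\rho$ be an $N$-qubit X state that is not diagonal.*

*(i) A sudden change occurs if and only if $0<V<M^2$. It then occurs exactly once, at*

$$t_0=\frac1\tau\ln\frac{M^2}V.$$

*(ii) The discord is constant on a time interval of positive length if and only if $V<M^2$ and the anti-diagonal part of $\rho$ is a multiple of some product $\sigma(\phi_1)\otimes\dots\otimes\sigma(\phi_N)$. It then equals $V/2^N$ until time $t_0$, where $t_0=\infty$ if $V=0$.*

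**[Proof]** Since $\rho$ is not diagonal, $W>0$ and $M>0$. By (19),

$$2^ND_G^{(N)}(t)=\begin{cases}V+e^{-\tau t}(W-M^2),&e^{-\tau t}M^2\ge V,\\ e^{-\tau t}W,&e^{-\tau t}M^2\le V.\end{cases}$$

The derivatives of the two branches differ by $\tau e^{-\tau t}M^2\ne0$. The branches meet at a finite positive time exactly when $0<V<M^2$, and that time is $t_0$. This proves (i).

The second branch is strictly decreasing. The first occupies an interval of positive length exactly when $V<M^2$, and it is constant exactly when $W=M^2$. Let $\rho_{\rm ad}$ be the anti-diagonal part of $\rho$. The Cauchy–Schwarz inequality gives

$$|T(\phi)|=\Big|{\rm Tr}\Big[\rho_{\rm ad}\bigotimes_k\sigma(\phi_k)\Big]\Big|\le2^{N/2}\|\rho_{\rm ad}\|=\sqrt W,$$

with equality exactly when $\rho_{\rm ad}$ is proportional to $\bigotimes_k\sigma(\phi_k)$. This proves (ii). $\Box$

For the states (1), Theorem 3 gives

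$$t_0=\frac2\tau\ln\frac{\max\{|c_1|,|c_2|\}}{|c_3|}$$

for every $N$. This is the time found in [10] for $N=2,3,4$, apart from a misprinted overall sign there. These states freeze at a nonzero value exactly when $c_1c_2=0$ and $0<|c_3|<\max\{|c_1|,|c_2|\}$, for both even and odd $N$.

Local amplitude damping also preserves the X form and multiplies all $b_x$ by a common factor. Writing that factor as $e^{-\tau t/2}$, equation (19) remains valid, with $V$ computed from the populations at time $t$.

## IV. Conclusion

We have determined the multipartite geometric discord, and its square-root version, for all $N$-qubit X states. This extends the three-parameter formula of [10] to $2^{N+1}-1$ parameters and corrects the formula of [11] on this class. The main step is Lemma 1, which shows that conditional measurements cannot beat the better of a longitudinal and a transverse product measurement. The one remaining maximization, the norm $M$, is explicit on large subfamilies and NP-hard in general. Under local phase noise, the three numbers $V$, $W$ and $M$ decide whether sudden change and freezing occur. Exact values for general states outside the X family, and the entropic discord of general GHZ-diagonal states, are not settled here.
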